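\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vac}{|0\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cor}[1]{\langle #1\rangle}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sW}{\mathsf W}
\newcommand{\sM}{\mathsf M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ad}{ad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Associative deformations of rational vertex operator algebras]
{Associative deformations of rational vertex operator algebras
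are orbifolds of quantum vertex superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum vertex algebra, in the sense of Etingof and Kazhdan, is an associative
deformation of a vertex algebra whose noncommutativity is governed by a solution of the
quantum Yang-Baxter equation. We prove that for a strongly rational vertex operator algebra
this solution does not have to be postulated: every associative deformation with meromorphic
correlation functions is the fixed point algebra of a finite group acting on a quantum
vertex superalgebra. The group and the superalgebra are determined by the deformation.
The group is trivial unless the vertex operator algebra is itself an orbifold, and every
finite solvable group occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a topologically free $\C[[h]]$-module with a state-field correspondence $Y$,
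vacuum vector $\vac$ and translation operator $T$; our conventions are those of \cite{DGK}.
It is called a \emph{field algebra} \cite{BK}, or a nonlocal vertex algebra \cite{L05},
if for all $a,b,c\in A$ and $n\geq0$ there is an $N$ such that
\begin{equation}\label{eq:assoc}
(z+w)^NY(Y(a,z)b,w)c=(z+w)^N\iota_{z,w}Y(a,z+w)Y(b,w)c \mod h^n.
\end{equation}
We call a field algebra \emph{meromorphic} if for all $a_1,\dots,a_r\in A$ and $n\geq0$
there is an $N$ such that
\begin{equation}\label{eq:mero}
\prod_{i<j}(z_i-z_j)^N\,Y(a_1,z_1)\cdots Y(a_r,z_r)\vac\in A[[z_1,\dots,z_r]] \mod h^n.
\end{equation}
This is the formal version of the rationality of correlation functions in Huang's
meromorphic open-string vertex algebras \cite{H13}. It holds whenever the exponent in
\eqref{eq:assoc} can be chosen independently of $b$, as in \cite{L03}, and it holds in
every quantum vertex algebra (cf. \cite{L05,L10}).
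An \emph{associative deformation} of a vertex algebra $V$, or of any field algebra $V$ over
$\C$, is a meromorphic field algebra $A$ together with an identification $A/hA=V$.
No commutation relation is assumed.

The notion of quantization introduced by Etingof and Kazhdan \cite{EK} asks for much more.
A \emph{quantum vertex algebra} is an associative deformation $A$ of a vertex algebra,
equipped with a \emph{braiding}
$\mc S(z):A\widehat\otimes A\to A\widehat\otimes A\widehat\otimes\C((z))[[h]]$, congruent
to $1$ modulo $h$, such that
\begin{equation}\label{eq:Sloc}
\begin{split}
&(z-w)^NY(z)(1\otimes Y(w))\big(\mc S(z-w)(a\otimes b)\otimes c\big)\\
&\qquad=(z-w)^NY(b,w)Y(a,z)c\mod h^n
\end{split}
\end{equation}
for some $N=N(a,b,n)$ (\emph{$\mc S$-locality}), and
\begin{equation}\label{eq:axioms}
\begin{gathered}
[T\otimes1,\mc S(z)]=-\partial_z\mc S(z),\qquad \mc S(z)\mc S^{21}(-z)=1,\\
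\mc S^{12}(z)\mc S^{13}(z+w)\mc S^{23}(w)=\mc S^{23}(w)\mc S^{13}(z+w)\mc S^{12}(z),\\
\mc S(w)(Y(z)\otimes1)=(Y(z)\otimes1)\mc S^{23}(w)\,\iota_{w,z}\mc S^{13}(z+w).
\end{gathered}
\end{equation}
These are the shift condition, unitarity, the quantum Yang-Baxter equation and the hexagon
relation. A \emph{quantum vertex superalgebra} is a $\Z/2$-graded associative deformation
of a vertex superalgebra with an even $\mc S$ satisfying the same equations. Here the Koszul
sign is absorbed in the braiding, so that
$\mc S(z)(a\otimes b)\equiv(-1)^{|a||b|}a\otimes b$ modulo $h$.

The structure theory of quantum vertex algebras has reduced these axioms to a single one.
Let $Y^{op}(a,z)b=e^{zT}Y(b,-z)a$.

\begin{theorem}[{\cite[Prop.1.11]{EK}, \cite[Prop.2.19]{L10},
\cite[Prop.3.9, Prop.3.14, Thm.5.1]{DGK}}]\label{thm:known}
Let $A$ be an associative deformation of a vertex algebra $V$, and suppose that
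\begin{equation}\label{eq:skew}
Y\mc S=Y^{op}
\end{equation}
for some map $\mc S=1+O(h)$ as above. Then \eqref{eq:Sloc} holds. If $V$ is nondegenerate
in the sense of \cite{EK}, then \eqref{eq:axioms} holds as well.
\end{theorem}

What remains is the existence of $\mc S$. Equation \eqref{eq:skew} says that a product of two
fields can be rewritten, modulo each power of $h$, as a \emph{finite} combination of
products taken in the opposite order. This is assumed in Theorem \ref{thm:known} and
is built into the known constructions, such as \cite{EK,JKLT,Ko}. One is thus led to ask
whether the definition of Etingof and Kazhdan describes the general noncommutative
deformation of a vertex algebra, or only a special, integrable, kind.
For commutative algebras (the case $T=0$) it describes a special kind, since the axioms
force the Poisson bracket to come from a classical $r$-matrix \cite[Sec.1.6]{EK}.

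The main result of this paper is that for the vertex algebras of rational conformal field
theory it describes every deformation, up to a finite group.
Recall that a vertex operator algebra is \emph{strongly rational} if it is simple,
self-dual, of CFT type, rational and $C_2$-cofinite.

\begin{theorem}\label{thm:main}
Let $A$ be an associative deformation of a strongly rational vertex operator algebra $V$.
Then there exist
\begin{enumerate}[(i)]
\item a simple vertex operator superalgebra $W$ and a finite group $G$ of automorphisms of
$W$, containing the parity automorphism, with $W^G=V$;
\item a quantum vertex superalgebra $Q$ deforming $W$, and a lift of the action of $G$ to
automorphisms of $Q$ commuting with the braiding,
\end{enumerate}
such that $A\cong Q^G$ as deformations of $V$. They have the following properties.
\begin{enumerate}[(a)]
\item The simple $V$-modules contained in $W$ are exactly those which occur in the bilocal
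vectors of $A$ (Section \ref{sec:mutual}). The group $G$ is trivial if and only if $A$ is
a quantum vertex algebra.
\item Every $G$-equivariant associative deformation of $W$ with fixed point algebra $A$ is
isomorphic to $Q$.
\end{enumerate}
\end{theorem}

Conversely, any such $Q^G$ is an associative deformation of $V$.
We call $G$ the \emph{Galois group} of $A$. Whether it can be nontrivial is controlled by
the braided tensor category of $V$-modules.

\begin{corollary}\label{cor:main}
Let $V$ be strongly rational. Suppose that no simple module $M\not\cong V$ has trivial
monodromy with itself; this is so, for instance, if no such module has conformal weight in
$\frac12\Z$. Then every associative deformation of $V$ is a quantum vertex algebra, for a
unique braiding.
\end{corollary}

For these algebras the quantum Yang-Baxter equation is therefore a consequence of
associativity. They include all holomorphic vertex operator algebras, such as the Moonshine
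module, as well as $L_k(\mathfrak{sl}_2)$ for odd $k$ and the Lee--Yang model.
On the other hand, neither the group nor the odd part can be removed from Theorem
\ref{thm:main}. The Ising model has an associative deformation which admits no braiding, and
every finite solvable group is a Galois group (Section \ref{sec:examples}).

The idea of the proof is the following. The commutator of two fields of $A$, divided by a
power of $h$, reduces to a bilocal field of $V$. Bilocal fields of $V$ are labelled by simple
modules, and in general two of them have nontrivial monodromy around each other. Those which
come from $A$ have none, because they can be multiplied in $A$. Hence their labels generate
a symmetric tensor category, which by Deligne's theorem is the category of representations
of a finite group $G$. This gives $W$. The larger part of the work is to lift $W$ to a
deformation. We first deform the crossed product $W\rtimes G$, as the algebra of all fields
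local with respect to $A$ on a suitable module, and then cut out $Q$ by a cohomological
argument.

Several ingredients have older relatives. The description of bilocal fields in Proposition
\ref{prop:bilocal} is a variant of results of Huang and Lepowsky \cite{HL} and Li
\cite{L02}, and is the algebraic counterpart of the two-interval theorem of \cite{KLM}.
The passage from mutual locality to a gauge group goes back to Doplicher and Roberts
\cite{DR}; see \cite{BNRT} for bilocal fields in four dimensions. Section \ref{sec:crossed}
adapts the familiar argument that the twisted sectors of the Hochschild cohomology of a
crossed product vanish for a free action. A Hochschild-type cohomology of noncommutative
vertex algebras was defined in \cite{Q}, and deformations which remain local are studied
in \cite{LQ,BN}; we use none of these results.

We do not know whether \eqref{eq:mero} follows from \eqref{eq:assoc} for deformations of a
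strongly rational $V$. We also leave open what should replace $G$ when $V$ is not rational,
for example when $V$ is a universal affine vertex algebra.

\medskip

Section \ref{sec:calculus} sets up a calculus of correlation functions and proves a uniform
bound on their poles. Section \ref{sec:classical} describes the bilocal vectors of $V$ and
the extensions attached to symmetric subcategories. In Section \ref{sec:galois} we define the
Galois group (Proposition \ref{prop:symmetric}) and deform $W\rtimes G$ (Theorem
\ref{thm:crossed}). In Section \ref{sec:crossed} we extract $Q$ (Theorem \ref{thm:split}).
In Section \ref{sec:final} we construct the braiding, prove Theorem \ref{thm:main} and give
the examples.

The ground field is $\C$, and $K=\C((t))$. A bar denotes reduction modulo $h$.
A submodule $P$ of a topologically free module is \emph{saturated} if $h\xi\in P$ implies
$\xi\in P$. Modules carry no grading unless they are called ordinary.

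\section{Field algebras and correlation functions}\label{sec:calculus}

\subsection{Calculus of correlation functions}

For a vector space $U$ and a finite set $J$ of variables, let $U_J$ be the localization of
$U[[J]]$ at the differences $z-z'$ of distinct variables. If $A=U[[h]]$, let $A_J=U_J[[h]]$.
Let $\mc O_J\subset\C_J$ be the ring of translation invariant functions.

Substituting $z=z'+x$ and expanding in $x$ gives an injective map
$U_J\to U_{J\setminus\{z\}}((x))$, the \emph{expansion at} $z=z'$. The coefficient of
$x^{-1}$ is denoted by $\Res_{z=z'}$. We say that $\xi$ has \emph{pole order} at most $N$
along $z=z'$ if $\Res_{z=z'}(z-z')^k\xi=0$ for all $k\geq N$. This order is not raised by
residues or derivatives involving only the other variables, nor by multiplication by a
function regular along $z=z'$.

Let $A$ be a meromorphic field algebra. By \eqref{eq:mero},
$Y(a_1,z_1)\cdots Y(a_r,z_r)\vac$ is the expansion of a unique element
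$$
\cor{a_1(z_1)\cdots a_r(z_r)}\in A_{\{z_1,\dots,z_r\}},
$$
called a \emph{correlation function}. The derivative $\partial_{z_i}$ replaces $a_i$ by
$Ta_i$. By associativity, modulo $h^n$ and for $N\gg0$, the operator $(z-w)^NY(a,z)Y(b,w)$
takes values in $A((z,w))$ and equals $x^NY(Y(a,x)b,w)$ at $z=w+x$. Hence the expansion of a
correlation function at $z_i=z_{i+1}$ is
\begin{equation}\label{eq:ope}
\cor{\cdots\big(Y(a_i,z_i-z_{i+1})a_{i+1}\big)(z_{i+1})\cdots}.
\end{equation}

Correlation functions are \emph{translation covariant}: $T$ acts on them as
$\sum_i\partial_{z_i}$. A translation covariant element is determined by its value when one
variable is set equal to zero, and we often give that variable the name $0$. Thus
$$
\cor{a(t)b(0)}=Y(a,t)b,\qquad\cor{b(0)a(t)}=Y^{op}(a,t)b.
$$

\subsection{Multilocal vectors}

\begin{definition}
Let $P_J(A)\subset A_J$ be the $\C[[h]]$-span of the elements obtained as follows: take a
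correlation function in variables $J'\supset J$, multiply it by an element of $\mc O_{J'}$,
and remove the variables of $J'\setminus J$ by iterated residues. Let $F_J(A)$ be the
$h$-adic closure of
$$
\{\xi\in A_J\mid h^k\xi\in P_J(A)\text{ for some }k\}.
$$
Its elements are the \emph{multilocal vectors} of $A$, or \emph{bilocal vectors} if $|J|=2$.
\end{definition}

The module $F_J=F_J(A)$ is closed and saturated in $A_J$, so
$\overline F_J\subset\overline A_J$. Its elements are translation covariant. The family
$F_J$ is stable under residues, derivatives and multiplication by $\mc O_J$.

For disjoint $I$ and $J$, let $\iota_{I,J}$ be the map which substitutes $x+z$ for each
$z\in I$ and expands in nonnegative powers of the variables in $I\cup J$. The factors
$(z-z')^{-1}$ with $z,z'$ both in $I$, or both in $J$, are left unchanged. This map is
injective modulo $h$.

\begin{lemma}\label{lem:product}
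There is a unique product $F_I\times F_J\to F_{I\cup J}$ such that
\begin{equation}\label{eq:product}
\iota_{I,J}(\xi\eta)=Y(\xi,x)\eta.
\end{equation}
It is associative, it concatenates correlation functions, and it commutes with the residues,
derivatives and multiplications by functions performed inside one factor. If $A$ is a
$\Z/2$-graded deformation of a vertex superalgebra, then
\begin{equation}\label{eq:commutemod}
\xi\eta\equiv(-1)^{|\xi||\eta|}\eta\xi\mod hF_{I\cup J}.
\end{equation}
\end{lemma}
\begin{proof}
For correlation functions $\xi,\eta$, define $\xi\eta$ by concatenation. If $|I|=|J|=1$,
then \eqref{eq:product} is translation covariance. The general case follows by induction:
expand both sides at two adjacent variables of $I$ or of $J$, and use \eqref{eq:ope}.

Both sides of \eqref{eq:product} commute with the operations inside one factor, so the
product extends to $P_I\times P_J$. If $\xi$ and $\eta$ are divisible by $h^k$ and $h^l$,
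then $\xi\eta$ is divisible by $h^{k+l}$, since $\iota_{I,J}$ is injective modulo $h$.
Hence the product extends to $F_I\times F_J$, with the same properties.

Finally, skewsymmetry gives $Y(\xi,x)\eta\equiv\pm e^{xT}Y(\eta,-x)\xi$ modulo $h$.
Since $e^{xT}$ translates all variables by $x$, this is \eqref{eq:commutemod}.
\end{proof}

In particular, multiplication by a multilocal vector does not raise the pole orders between
the variables of the other factor. We write $a(w)$ for $\cor{a(w)}$. The \emph{left} and
\emph{right actions} of $A$ at a variable $z\in J$ are defined on $F_J$ by the modes
$$
\xi\mapsto\Res_{w=z}(w-z)^k\,a(w)\xi,\qquad \xi\mapsto\Res_{w=z}(w-z)^k\,\xi\,a(w).
$$
By \eqref{eq:ope} they make $F_J$ a \emph{left module} and a \emph{right module} over $A$.
This means that the vacuum acts as the identity and that \eqref{eq:assoc} holds, for $Y$ and
for $Y^{op}$ respectively, with $c$ in the module. The left action at one variable commutes
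with the right action at another.

\subsection{A uniform bound on poles}

\begin{lemma}\label{lem:uniform}
Let $A$ be a $\Z/2$-graded associative deformation of a finitely generated vertex
superalgebra. Let $\xi_0,\dots,\xi_r$ be multilocal vectors in disjoint sets of variables,
and let $n\geq0$. There is an $N$ with the following property. For all correlation functions
$v_1,\dots,v_r$ in new variables (possibly empty), the product
$$
\xi_0v_1\xi_1\cdots v_r\xi_r
$$
has, modulo $h^n$, pole order at most $N$ along $z=z'$ whenever $z$ and $z'$ are variables of
the $\xi_i$.
\end{lemma}
\begin{proof}
Fix homogeneous lifts $b$ of finitely many generators, including the vacuum. By
\eqref{eq:ope}, modulo $h^n$ each $v_j$ is a combination of residues, in its own variables,
of products of the $b(w)$. So we may assume that the $v_j$ are such products, and that the
$\xi_i$ are homogeneous.

We use induction on $n$, the case $n=0$ being trivial. By \eqref{eq:commutemod},
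$$
\xi_i\,b(w)=\pm b(w)\,\xi_i+h\,\theta_{i,b}
$$
with $\theta_{i,b}$ multilocal. Move the generators to the left end of the product, starting
with the leftmost one. The main term is a product of generators times $\xi_0\cdots\xi_r$,
and its pole orders are bounded by those of $\xi_0\cdots\xi_r$. Every other term is $h$
times a product of generators, times a product of the original kind in which one $\xi_i$ is
replaced by some $\theta_{i,b}$. There are finitely many pairs $(i,b)$, so the inductive
hypothesis bounds all these terms.
\end{proof}

\section{Bilocal vectors of a rational vertex operator algebra}\label{sec:classical}

From now on $V$ is strongly rational. We shall use the following facts.
The algebra $V$ is finitely generated, and every $V$-module is a direct sum of simple
ordinary modules, of which there are finitely many \cite{ABD}. For modules over a vertex
algebra, associativity implies the Jacobi identity \cite[Thm.4.4.5]{LL}.
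The ordinary modules form a ribbon fusion category $\Rep V$, in which
$\Hom(M\boxtimes L,X)$ is the space of intertwining operators \cite{H08}.
Products and iterates of intertwining operators converge to conformal blocks. The blocks
with $M_1,\dots,M_r$ inserted and output $V$ form a local system with fibre
$\Hom(M_1\boxtimes\cdots\boxtimes M_r,V)$, whose monodromy is given by the braiding $\beta$
of $\Rep V$ \cite{H05,Mo}.
We write $M'$ for the dual of a simple module $M$, and $\Delta_M$ for its conformal weight.

\subsection{Smooth vectors}

Let $X$ be an ordinary module over a vertex operator superalgebra $U$. A translation
covariant $\xi\in X_J$ is \emph{smooth} if, for each $a\in U$, some power of
$\prod_{z\in J}(w-z)$ times $Y(a,w)\xi$ has no negative powers of $w$. Then $Y(a,w)\xi$ is
the expansion of an element $a(w)\xi\in X_{J\cup\{w\}}$, which is again smooth by locality.
Residues of smooth vectors are smooth. By locality and associativity, the modes
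$\Res_{w=z}(w-z)^ka(w)\xi$ define a $U$-module structure on the space of smooth vectors for
each $z\in J$, and these structures supercommute.

If $A$ is an associative deformation of $U$, then $\overline F_J(A)$ consists of smooth
vectors. The left action, and the right action of even elements, reduce to the action just
defined.

For an ordinary $V$-module $X$, let $B(X)\subset X((t))$ be the space of smooth vectors in
the variables $t,0$.

\begin{proposition}\label{prop:bilocal}
As a module for $K$ and for the actions of $V$ at $t$ and at $0$,
$$
B(X)=\bigoplus_{M,L}M\otimes L\otimes\Hom(M\boxtimes L,X)\otimes K,
$$
where $M$ and $L$ run over the simple modules. For simple $X$, the element
$m\otimes l\otimes\mc Y\otimes f$ corresponds to
$f(t)\,t^{\Delta_M+\Delta_L-\Delta_X}\mc Y(m,t)l$.
\end{proposition}
\begin{proof}
We may assume that $X$ is simple. The two actions are semisimple and commute, so it suffices
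to determine the maps $\Psi:M\otimes L\to B(X)$ commuting with both. These are the maps
$M\otimes L\to X((t))$ which satisfy the Jacobi identity of an intertwining operator.

Decompose $\Psi=\sum_dt^d\mc Y_d$ into homogeneous parts, with
$d\in\Delta_M+\Delta_L-\Delta_X+\Z$, so that the coefficient of $t^k$ in $\mc Y_d(m,t)l$ has
weight $\operatorname{wt}m+\operatorname{wt}l+k$. Each $\mc Y_d$ satisfies the Jacobi
identity. Comparing the two resulting expressions for $[L_0,\mc Y_d(m,t)]$ gives
$\mc Y_d(L_{-1}m,t)=\partial_t\mc Y_d(m,t)$. So $\mc Y_d$ is an intertwining operator.
The space of these is finite-dimensional, hence separated by finitely many matrix
coefficients. As the matrix coefficients of $\Psi$ are Laurent series, $\mc Y_d=0$ for
$d\ll0$.
\end{proof}

In particular,
\begin{equation}\label{eq:BV}
B(V)=\bigoplus_MB_M,\qquad B_M=M'\otimes M\otimes K.
\end{equation}
The $B_M$ are simple and pairwise non-isomorphic for the joint action of $K$ and of the two
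copies of $V$.

\subsection{Symmetric subcategories and orbifolds}\label{sec:orbifold}

Let $\mc E\subset\Rep V$ be a symmetric fusion subcategory. By Deligne's theorem \cite{D},
there are a finite group $G$ and a central element $\zeta$ with $\zeta^2=1$ such that $\mc E$
is equivalent to $\Rep G$, with the symmetry given by the sign rule for the grading defined
by $\zeta$.

Let $W\in\mc E$ correspond to the algebra $\mc O(G)$ of functions on $G$, with the action by
left translations. It is a supercommutative algebra in $\Rep V$. The twist squares to $1$ on
$\mc E$, being a tensor automorphism of the identity which is compatible with duals.
Therefore $W$ is a $\frac12\Z$-graded vertex operator superalgebra containing $V$ in its even
part, whose vertex operator is the multiplication \cite[Thm.3.13]{CKL}. No relation between
weight and parity is assumed.

Right translations define an action of $G$ on $W$, in which $\zeta$ is the parity
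automorphism, and
\begin{equation}\label{eq:W}
W=\bigoplus_\pi M_\pi\otimes\pi,\qquad W^G=V,\qquad\End_VW=\C[G].
\end{equation}
Here $\pi$ runs over the irreducible representations of $G$ and $M_\pi$ over the simple
objects of $\mc E$. Since $\mc O(G)$ has no proper nonzero invariant ideals, $W$ is simple as
a module over itself.

The \emph{crossed product} $W\rtimes G$ is the field algebra $\bigoplus_gWg$ with
$Y(xg,z)(yg')=\big(Y(x,z)gy\big)gg'$.

\begin{lemma}\label{lem:W}
\begin{enumerate}[(a)]
\item The map $Y:W\otimes W\otimes K\to B(W)$ is injective. Its image $B(W)_{\mc E}$ is the
sum of those submodules, for the action of $V$ at $0$, which belong to $\mc E$.
In particular, $\bigoplus_{M\in\mc E}B_M=(W\otimes W)^G\otimes K$.
\item The space of fields on $W$ which are local with all fields of $V$ is
$(W\rtimes G)\otimes\C((z))$, where $xg\otimes f$ acts as $f(z)Y(x,z)g$.
\end{enumerate}
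\end{lemma}
\begin{proof}
(a) If $L\in\mc E$ and $\Hom(M\boxtimes L,W)\neq0$, then $M\in\mc E$ by rigidity. For
$M,L\in\mc E$, multiplication gives an isomorphism
$\Hom(M,W)\otimes\Hom(L,W)\to\Hom(M\boxtimes L,W)$, because $\Hom_G(\pi,\mc O(G))=\pi^*$.
Now apply Proposition \ref{prop:bilocal}.

(b) If $X(z)$ is local with $V$, then $m\mapsto X(t)m$ is a $V$-linear map $W\to B(W)$ for
the action at $0$. By (a) it is an element of
$\Hom_V(W,W\otimes W\otimes K)=W\otimes\C[G]\otimes K$. The converse is clear.
\end{proof}

\subsection{Lifting homomorphisms}

\begin{lemma}\label{lem:lift}
Let $P$ and $P'$ be topologically free right modules over an associative deformation of $V$.
Every $V$-linear map $\overline P\to\overline{P'}$ lifts to a homomorphism $P\to P'$.
Every submodule of $\overline P$ lifts to a direct summand of $P$.
\end{lemma}
\begin{proof}
Let $\varphi:P\to P'$ be a $\C[[h]]$-linear map which is a homomorphism modulo $h^n$, where
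$n\geq1$. Then $\Gamma=\operatorname{graph}\varphi+h^nP'$ is a submodule of $P\oplus P'$, and
the $V$-module $\Gamma/h\Gamma$ is an extension of $\overline P$ by $\overline{P'}$. It
splits, and a splitting corrects $\varphi$ by a multiple of $h^n$ to a homomorphism modulo
$h^{n+1}$. This proves the first claim. For the second, lift a projector, and use that
idempotents lift in the complete ring $\End P$.
\end{proof}

\section{The Galois group of a deformation}\label{sec:galois}

Fix an associative deformation $A$ of $V$, and let $F=F_{\{t,0\}}(A)$. We regard $F$ as a
right $A$-module at $0$, and denote the fields of any right module by $R(a,w)$.

\subsection{Mutual locality}\label{sec:mutual}

By \eqref{eq:BV}, $\overline F$ is a sum of some of the $B_M$. We say that these modules $M$
\emph{occur in the bilocal vectors} of $A$.

\begin{proposition}\label{prop:symmetric}
The modules which occur generate a symmetric fusion subcategory $\mc E$ of $\Rep V$.
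\end{proposition}
\begin{proof}
Suppose that $M$ and $L$ occur. Let $\mc Y_M$ and $\mc Y_L$ be the intertwining operators
given by the evaluations $e_M:M'\boxtimes M\to V$ and $e_L:L'\boxtimes L\to V$. For
homogeneous $m',m,l',l$, lift
$$
t^{2\Delta_M}\mc Y_M(m',t)m\quad\text{and}\quad t^{2\Delta_L}\mc Y_L(l',t)l
$$
to bilocal vectors $\xi$ and $\eta$, in the variables $z_1,z_2$ and $z_3,0$ respectively.
The reduction of $\xi\eta$ lies in $V_{\{z_1,z_2,z_3,0\}}$. By \eqref{eq:product} it is
homogeneous, so its matrix coefficients are rational functions. Using \eqref{eq:product}
again, we see that the conformal block
$$
Y\big(\mc Y_M(m',z_1-z_2)m,z_2\big)\,\mc Y_L(l',z_3)l
$$
is $(z_1-z_2)^{-2\Delta_M}z_3^{-2\Delta_L}$ times a rational function. Hence it is unchanged
when $z_2$ goes around $z_3$. This means that
$$
(e_M\boxtimes e_L)\circ(1\boxtimes\beta_{L',M}\beta_{M,L'}\boxtimes1)=e_M\boxtimes e_L.
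$$
By rigidity, $\beta_{L',M}\beta_{M,L'}=1$. The objects having trivial monodromy with a given
one form a fusion subcategory, and the claim follows.
\end{proof}

\begin{definition}
Let $G$ and $W$ be attached to this $\mc E$ as in Section \ref{sec:orbifold}. We call $G$
the \emph{Galois group} of $A$.
\end{definition}

\subsection{Fields defined by bilocal vectors}

For a bilocal vector $\xi$ in the variables $s,z$ and for $k\in\Z$, we define a field on $F$
by
\begin{equation}\label{eq:Phi}
\Phi_{\xi,k}(z)\,\eta=\text{the expansion at $z=0$ of }\Res_{s=t}(s-t)^k\,\xi\eta.
\end{equation}
Suppose that $\overline\xi=\sum_iy_i\otimes x_i$ and $\overline\eta=\sum_jm'_j\otimes m_j$
lie in $(W\otimes W)^G$, in the notation of Lemma \ref{lem:W}(a). By \eqref{eq:product},
$\overline{\xi\eta}$ is the correlation function
$\sum_{i,j}\cor{y_i(s)x_i(z)m'_j(t)m_j(0)}$ of $W$. As $\overline\eta$ is $\zeta$-invariant,
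we can take $m'_j$ and $m_j$ of the same parity. Exchanging $x_i$ with $m'_j$, we get
\begin{equation}\label{eq:Phibar}
\overline{\Phi_{\xi,k}(z)\eta}=\sum_{i,j}(y_i)_{(k)}m'_j\otimes Y^{op}(x_i,z)m_j,
\end{equation}
where $Y^{op}(x,z)=Y(x,z)\zeta^{|x|}$ on $W$.

\begin{lemma}\label{lem:full}
Every simple object of $\mc E$ occurs. Thus $\overline F=(W\otimes W)^G\otimes K$.
\end{lemma}
\begin{proof}
Suppose that $M_\pi$ and $M_\rho$ occur. Choose copies of $\pi,\pi^*,\rho,\rho^*$ in $W$, and
let $\overline\xi\in\pi^*\otimes\pi$ and $\overline\eta\in\rho^*\otimes\rho$ be the canonical
elements. The generating series in $k$ of \eqref{eq:Phibar} is the image of the canonical
element of $(\pi\otimes\rho)^*\otimes(\pi\otimes\rho)$ under $Y(s)\otimes Y^{op}(z)$. Both
maps are $G$-equivariant, and injective by Lemma \ref{lem:W}(a). So $M_\sigma$ occurs for
every irreducible $\sigma\subset\pi\otimes\rho$. A nonempty set of irreducible
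representations of a finite group which is closed in this sense is also closed under duals.
\end{proof}

By Lemma \ref{lem:lift}, each $M_\pi$ lifts to a direct summand $\sM_\pi$ of the right module
$F$. For trivial $\pi$ we take $\sM_\pi=A$, with $R=Y^{op}$. Let
$$
\sW=\bigoplus_\pi\sM_\pi\otimes\pi.
$$
This is a right $A$-module with a commuting action of $G$, and $\overline\sW=W$.

We also need a $G$-equivariant operator $T$ on $\sW$ which lifts $L_{-1}$ and satisfies
$[T,R(a,w)]=\partial_wR(a,w)$. On $A$ we take its translation operator. On $F$, the
derivative with respect to the variable $0$ satisfies this relation. Its compression to the
summand $\sM_\pi$ does so too, and reduces to $L_{-1}$ plus a scalar, which we subtract.

Let $\mc C$ be the space of fields $X(z)$ on $\sW$ which are \emph{local with} $A$: for all
$a\in A$ and $n$ there is an $N$ such that $(z-w)^N[X(z),R(a,w)]=0$ modulo $h^n$. It is
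closed and saturated in the space of all fields, it is a module over $\C((z))[[h]]$, and it
contains $G$.

\begin{proposition}\label{prop:commutant}
\begin{enumerate}[(a)]
\item $\overline{\mc C}=(W\rtimes G)\otimes\C((z))$.
\item For $X_1,\dots,X_r\in\mc C$ and $n\geq0$ there is an $N$ such that, for all $m\in\sW$,
$$
\prod_{i<j}(z_i-z_j)^NX_1(z_1)\cdots X_r(z_r)m\in\sW((z_1,\dots,z_r))\mod h^n.
$$
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the fields
\begin{equation}\label{eq:pPhii}
X(z)=p\circ\Phi_{\xi,k}(z)\circ i,
\end{equation}
where $i:\sW\to F$ and $p:F\to\sW$ are homomorphisms of right modules.

\emph{Step 1: they belong to $\mc C$.}
The two compositions of $\Phi_{\xi,k}(z)$ and $R(a,w)$, applied to $\eta$, are two expansions
of $\Res_{s=t}(s-t)^k\xi\eta\,a(w)$. So we need a bound on the pole order along $z=w$, modulo
$h^n$, which is uniform in $\eta\in i(\sW)$. The module $\sW$ has finitely many generators
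$m_j$ modulo $h^n$. Thus $\eta$ is a combination of residues at $0$ of products $i(m_j)v$,
with $v$ a correlation function. Lemma \ref{lem:uniform}, applied to $\xi\,i(m_j)$ and
$a(w)$, gives the bound.

\emph{Step 2: proof of (a).}
The inclusion $\subset$ is Lemma \ref{lem:W}(b). If $V=\C$ there is nothing more to prove.
Otherwise each $M_\pi$ is infinite-dimensional, so there is a $v\in W$ whose translates $gv$
are linearly independent. Let $x\in W$, $\mu\in W^*$, and $\lambda\in K^*$ with
$\lambda(1)=1$. By Lemmas \ref{lem:lift} and \ref{lem:full}, we can choose $\xi,i,p$ with
$$
\overline\xi=\sum_ggv\otimes gx,\qquad \overline i(m)=\sum_ggv\otimes gm,\qquad
\overline p(m'\otimes m\otimes f)=\mu(m')\lambda(f)m.
$$
By \eqref{eq:Phibar}, the field \eqref{eq:pPhii} reduces to
$$
\sum_{g,g'}\mu\big((g'v)_{(k)}gv\big)\,Y^{op}(g'x,z)\,g.
$$
The $|G|^2$ series $Y(g'v,s)gv$ are linearly independent by Lemma \ref{lem:W}(a). Hence a
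linear combination over $k$ and $\mu$ isolates any one term $Y^{op}(x,z)g$. These terms span
$W\rtimes G$. This proves (a). It also shows that, modulo any $h^n$, the fields
\eqref{eq:pPhii} span $\mc C$ over $\C((z))[h]$.

\emph{Step 3: a density statement.}
Let $\mc U$ be the $\C[[h]]$-algebra of operators on $F$ generated by the left action at $t$,
by $K$ and by $\partial_t$. It commutes with the right action at $0$. We claim that every
endomorphism $q$ of the right module $F$ agrees modulo $h^n$, on any given finite set, with
an element of $\mc U$.

By Lemma \ref{lem:lift}, $F$ is a completed direct sum of copies of the $\sM_\pi$. So, modulo
$h^n$, the finite set lies in a direct summand $P$ with $\overline P$ of finite length. The
multiplicity space of $M$ in $\overline F$ is $M'\otimes K$. These spaces are simple,
pairwise non-isomorphic $\mc U$-modules with only scalar endomorphisms, because $K$ is such
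a module over $K[\partial_t]$. By the Jacobson density theorem, every $V$-linear map
$\overline P\to\overline F$ is induced by some $u\in\mc U$. Apply this to $q|_P$, then to
$h^{-1}(q-u)|_P$, and so on. The claim follows.

\emph{Step 4: proof of (b).}
By Step 2 we may assume that each $X_j$ has the form \eqref{eq:pPhii}. We must then study
\begin{equation}\label{eq:chain}
\Phi_{\xi_1,k_1}(z_1)\,q_1\,\Phi_{\xi_2,k_2}(z_2)\cdots q_{r-1}\,\Phi_{\xi_r,k_r}(z_r)\,\eta,
\end{equation}
where $\eta\in F$ and the $q_j$ are endomorphisms of the right module $F$.

Suppose first that all $q_j$ are in $\mc U$. Then \eqref{eq:chain} is the iterated expansion
at $z_r=0,\dots,z_1=0$ of a multilocal vector in the variables $t,z_1,\dots,z_r,0$. This
vector is a combination of terms obtained from products
$$
\xi_1v_1\xi_2\cdots v_{r-1}\xi_r\,\eta,
$$
with $v_j$ correlation functions, by residues at $t$, multiplication by functions of $t$,
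and derivatives in $t$. These operations do not raise the pole orders along $z_i=z_j$ or
$z_i=0$. By Lemma \ref{lem:uniform}, modulo $h^n$ the former are bounded by some $N$
independent of the $q_j$ and of $\eta$, and the latter by some $N'$ independent of the $q_j$.
Therefore the product of \eqref{eq:chain} with $\prod_{i<j}(z_i-z_j)^N\prod_iz_i^{N'}$ has no
negative powers of the $z_i$ modulo $h^n$.

Each coefficient of this product involves the values of the $q_j$ on finitely many vectors
only. By Step 3, the same conclusion holds for arbitrary $q_j$, with the same $N$ and $N'$.
\end{proof}

\subsection{A deformation of the crossed product}

A \emph{constant} of a field algebra is an element $\gamma$ with $T\gamma=0$. We write
$\gamma x=\gamma_{(-1)}x$ and $x\gamma=x_{(-1)}\gamma$. By associativity,
$\ad\gamma:x\mapsto\gamma x-x\gamma$ is a derivation, and conjugation by an invertible
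constant is an automorphism. Let $e=|G|^{-1}\sum_gg$.

\begin{theorem}\label{thm:crossed}
There is an associative deformation $\mc A$ of $W\rtimes G$, in which $G$ lifts to a group of
constants, such that $e\mc Ae\cong A$ as deformations of $V$.
\end{theorem}
\begin{proof}
For $X,X'\in\mc C$ put, modulo $h^n$ and for $N\gg0$,
$$
Y(X,s)X'=s^{-N}\big((z_1-z)^NX(z_1)X'(z)\big)\big|_{z_1=z+s}.
$$
This makes sense by Proposition \ref{prop:commutant}(b). The coefficients are again local
with $A$, since $X(z_1)X'(z)$ commutes with $R(a,w)$ after multiplication by a power of
$(w-z_1)(w-z)$. Li proved that a space of fields which satisfies the condition in
Proposition \ref{prop:commutant}(b), contains the identity and is closed under this product
is a field algebra \cite[Lem.2.16, Thm.2.17]{L05}. Applying this modulo each $h^n$, we see
that $\mc C$ is a field algebra. Its correlation functions are the expansions in
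$s_1,\dots,s_r$ of $X_1(z+s_1)\cdots X_r(z+s_r)$, so it is meromorphic.

The same formulas make the $h$-adic completion $\mc C^{\log}$ of $\mc C[\log z]$ a
meromorphic field algebra, with $\log(z+s)=\log z+\log(1+s/z)$. The operator
$$
\nabla X=\partial_zX-[T,X]
$$
preserves locality with $A$, and is a derivation of $\mc C^{\log}$. By Proposition
\ref{prop:commutant}(a), it reduces to $1\otimes\partial_z$ on
$(W\rtimes G)\otimes\C((z))[\log z]$. This operator is surjective, with kernel $W\rtimes G$.
Hence $\mc A=\ker\nabla$ is an associative deformation of $W\rtimes G$. It contains $G$ as a
group of constants.

For $a\in A$, extend the field $Y(a,z)$ on $A=e\sW$ by zero on $(1-e)\sW$. It is local with
$A$ by Lemma \ref{lem:uniform}, and it is killed by $\nabla$. We get a homomorphism
$A\to e\mc Ae$, which reduces to the isomorphism $v\mapsto ve$ from $V$ to $e(W\rtimes G)e$.
\end{proof}

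\section{Deformations of crossed products}\label{sec:crossed}

In this section we cut out of $\mc A$ a deformation of $W$. This is possible after a mild
change of the product. If $d$ is a derivation of a meromorphic field algebra which is
nilpotent modulo each power of $h$, then
\begin{equation}\label{eq:twist}
Y^d(x,z)=Y(e^{zd}x,z)
\end{equation}
is again a meromorphic field algebra structure. Its translation operator is $T+d$, and its
correlation functions are $\cor{(e^{z_1d}x_1)(z_1)\cdots(e^{z_rd}x_r)(z_r)}$.
For $d=\ad\gamma$ we mark the new algebra by a superscript $\gamma$.

\subsection{Pseudoderivations}

Let $\fn=(W\rtimes G)/W=\bigoplus_{g\neq1}Wg$. It is a $W$-bimodule, on which $G$ acts by
conjugation. Let $\fn_0=\bigoplus_{g\neq1}\C g$.

Let $E$ be a meromorphic field algebra over $\C$ with an action of $G$, which is an
equivariant extension of $W$ by an ideal with zero product, equal to $\fn$ as a bimodule.
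We grade $E$ by $\zeta$. Following \cite[Sec.1.7]{EK}, we call an even linear map
$D(t):E\to\fn\otimes K$ a \emph{pseudoderivation} if
\begin{equation}\label{eq:pder}
D(t)Y(y,z)y'=Y(D(t-z)y,z)y'+Y(y,z)D(t)y',
\end{equation}
where $D(t-z)$ is expanded in powers of $z$. Taking $y'=\vac$ gives $D(t)\vac=0$ and
$D(t)e^{zT}=e^{zT}D(t-z)$.

\begin{lemma}\label{lem:inner}
A pseudoderivation which vanishes on $\fn$ equals $\ad\gamma$ for a unique $\gamma\in\fn_0$.
\end{lemma}
\begin{proof}
Such a map is defined on $W$. Write its component in $Wg$ as $y\mapsto(d(t)y)g$. By
\eqref{eq:pder},
$$
d(t)\cor{y(z_1)y'(z_2)}=\cor{(d(t-z_1)y)(z_1)\,(gy')(z_2)}+\cor{y(z_1)\,(d(t-z_2)y')(z_2)}.
$$
Compare this with the same formula for $\cor{y'(z_2)y(z_1)}$, using supercommutativity in
$W$. Set $z_2=0$ and apply Lemma \ref{lem:W}(a) to each coefficient of $t$. We find
$$
d(t-z_1)y\otimes(gy'-y')=(gy-y)\otimes d(t)y'.
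$$
Since $g$ acts nontrivially, there is an $f\in K$ with $d(t-z_1)y=f(t)(gy-y)$ for all $y$.
The left side depends only on $t-z_1$, so $f$ is a constant. It remains to note that
$(\ad g)y=(gy-y)g$.
\end{proof}

\begin{lemma}\label{lem:retract}
There is a $G$-equivariant pseudoderivation which is the identity on $\fn$.
\end{lemma}
\begin{proof}
Fix $g\neq1$. Choose a homogeneous $x\in W$ with $gx\neq x$, and a homogeneous lift
$\tilde x\in E$. Since $W$ is simple, there is a polynomial $u$ in the modes of $W$, of parity
$|x|$, with $u(x-gx)=\vac$. For homogeneous $y\in E$, let $\theta(y)$ be the component in
$Wg$ of
$$
\cor{\tilde x(t)y(0)}-(-1)^{|x||y|}\cor{y(0)\tilde x(t)}\in\fn((t)).
$$
As $E$ is meromorphic, $\theta(y)$ is a smooth vector of the $W$-module $Wg\cong W$. On $\fn$
we have
\begin{equation}\label{eq:theta1}
\theta(mg)=\cor{(x-gx)(t)\,m(0)}g,\qquad\theta(mg')=0\ \text{ for }g'\neq g.
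\end{equation}
By \eqref{eq:ope}, $\theta(Y(y,z)y')$ is the expansion at $z=0$ of
\begin{equation}\label{eq:theta2}
\theta(y)\cdot y'(0)+(-1)^{|x||y|}\,y(z)\cdot\theta(y'),
\end{equation}
where $\theta(y)$ is taken in the variables $t,z$.

Every $V$-module is semisimple, so it has a natural projector $\Pi$ onto the weight zero part
of its $V$-isotypic component. This projector commutes with all $V$-linear maps. Define
$$
D_g(t)y=\Pi\,u\,\theta(y),
$$
where $u$ and $\Pi$ act at the variable $t$. By Proposition \ref{prop:bilocal}, the image of
$\Pi$ in $B(W)$ is $\vac\otimes W\otimes K$. So $D_g(t)y\in Wg\otimes K$.

On smooth vectors with values in $Wg$, the action of $W$ at $t$ commutes with right
multiplication by $y'(0)$ and with expansion at $z=0$. It supercommutes with left
multiplication by $y(z)$. In particular, $\Pi$ commutes with these three operations. Applying
$\Pi u$ to \eqref{eq:theta2}, the signs cancel and we obtain \eqref{eq:pder} for $D_g$.

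By \eqref{eq:theta1}, $D_g$ restricts to the projector of $\fn$ onto $Wg$. Hence
$\sum_{g\neq1}D_g$ is the identity on $\fn$, and so is its average over $G$.
\end{proof}

Let $D(t)$ be any pseudoderivation which is the identity on $\fn$. Applying Lemma
\ref{lem:inner} to $\partial_tD$, we get
\begin{equation}\label{eq:D0}
D(t)=D_0+t\ad\gamma,
\end{equation}
where $D_0:E\to\fn$ is a projector and $\gamma\in\fn_0$. For a map of this form,
\eqref{eq:pder} reads
$$
D_0\,Y(y+z(\ad\gamma)y,z)y'=Y(D_0y,z)y'+Y(y,z)D_0y'.
$$
This says that $D_0$ is a derivation of $E^\gamma$, that is, that $\ker D_0$ is a subalgebra
of $E^\gamma$. Thus Lemmas \ref{lem:inner} and \ref{lem:retract} give the following.

\begin{corollary}\label{cor:split}
There is a unique $G$-invariant $\gamma\in\fn_0$ such that $E^\gamma$ has a $G$-stable
subalgebra complementary to $\fn$. Any two such subalgebras are related by $1+\ad\gamma'$,
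for a $G$-invariant $\gamma'\in\fn_0$.
\end{corollary}

\subsection{The splitting theorem}

Let $Z$ be the centre of $\C[G]$. For $c\in hZ[[h]]$, the algebra $\mc A^c$ is again a
deformation of $W\rtimes G$ containing $G$ as a group of constants. We have
$(\mc A^c)^{c'}=\mc A^{c+c'}$. Since $\ad c$ vanishes on $e\mc Ae$, the product of this
algebra is not changed.

\begin{theorem}\label{thm:split}
There is a $c\in hZ[[h]]$ such that $\mc A^c$ has a closed, saturated, $G$-stable subalgebra
$Q$ with $\overline Q=W$. The element $c$ is unique up to a scalar, and $Q$ is unique up to
conjugation by $1+hZ[[h]]$. The map $x\mapsto xe$ is an isomorphism $Q^G\to e\mc Ae$.
\end{theorem}
\begin{proof}
We construct $c_n\in hZ[h]$ and $G$-stable subalgebras $\mc A_n\supset h^n\mc A$ of
$\mc A^{c_n}$, such that $\mc A_n/h^n\mc A$ is a free direct summand of $\mc A/h^n\mc A$
reducing to $W$. Take $c_1=0$, and let $\mc A_1$ be the preimage of $W$.

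Given $\mc A_n$, the algebra $E=\mc A_n/h\mc A_n$ is an extension of $W$ by
$h^n\mc A/(h^n\mc A\cap h\mc A_n)\cong\fn$. This ideal has zero product, since $2n\geq n+1$.
Corollary \ref{cor:split} gives an element $\gamma\in Z$ and a subalgebra $E'$ of $E^\gamma$.
Put $c_{n+1}=c_n+h^n\gamma$, and let $\mc A_{n+1}$ be the preimage of $E'$ in $\mc A_n$.
Then $c=\lim c_n$ and $Q=\bigcap_n\mc A_n$ are as required.

For uniqueness, normalize $c$ to have coefficient zero at $1\in G$. Suppose that two pairs
$(c,Q)$ and $(c',Q')$ satisfy $c\equiv c'$ modulo $h^n$ and $Q+h^n\mc A=Q'+h^n\mc A$. They
define two splittings of the same $E$. By Corollary \ref{cor:split}, $c\equiv c'$ modulo
$h^{n+1}$, and $Q,Q'$ agree modulo $h^{n+1}\mc A$ after a conjugation by some
$1+h^n\gamma'$ with $\gamma'\in Z$. Now pass to the limit.

Finally, $x\mapsto xe$ is a homomorphism $Q^G\to e\mc Ae$, and it is bijective modulo $h$.
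\end{proof}

\section{The structure of associative deformations}\label{sec:final}

By Theorems \ref{thm:crossed} and \ref{thm:split}, we now have a $G$-equivariant associative
deformation $Q$ of $W$ with $Q^G=A$. It is graded by $\zeta$.

\subsection{Existence of the braiding}

Let $\widetilde F=F_{\{t,0\}}(Q)$. Let $F^\circ=F^\circ(t,0)\subset\widetilde F$ be the closed
span of the vectors $f(t)\cor{x(t)y(0)}$, with $x,y\in Q$ and $f\in K$. We write
$F^\circ(z,w)$ for the same space in other variables; their order matters.

By Lemma \ref{lem:W}(a), $Y$ identifies $Q\widehat\otimes Q\widehat\otimes K[[h]]$ with
$F^\circ$. Moreover, $F^\circ$ is saturated and $\overline{F^\circ}=B(W)_{\mc E}$. Therefore:
\begin{equation}\label{eq:noE}
\begin{gathered}
\widetilde F/F^\circ\text{ is topologically free, and for the action of $V$ at $0$}\\
\text{its reduction has no simple constituent in }\mc E.
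\end{gathered}
\end{equation}

\begin{proposition}\label{prop:exchange}
For all $x,y\in Q$ we have $\cor{y(0)x(t)}\in F^\circ$.
\end{proposition}
\begin{proof}
The right action of $A$ at $0$ preserves $F^\circ$. So $F\to\widetilde F/F^\circ$ is a
homomorphism of right $A$-modules, and all constituents of $\overline F$ lie in $\mc E$.
If this map were nonzero, we could divide it by the largest possible power of $h$ and reduce,
contradicting \eqref{eq:noE}. Hence $F\subset F^\circ$, and the proposition holds for
$x,y\in A$.

We now prove by induction on $n$ that
\begin{equation}\label{eq:ind}
F^\circ(0,t)\subset F^\circ(t,0)+h^n\widetilde F.
\end{equation}
For $n=1$ this is supercommutativity in $W$. Assume \eqref{eq:ind}. For $X=A$ or $X=Q$, let
$$
H_X=\operatorname{span}\{f(t)\cor{x(t)y(0)}\mid x\in X,\ y\in Q,\ f\in K\}
+hF^\circ+h^{n+1}\widetilde F.
$$
We claim that if $H_X$ is stable under the left action of $A$ at $0$, then
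\begin{equation}\label{eq:claim}
\cor{y(0)x(t)}\in H_X\quad\text{for all }x\in X,\ y\in Q.
\end{equation}
Indeed, for homogeneous $x,y$, the difference $\cor{y(0)x(t)}-(-1)^{|x||y|}\cor{x(t)y(0)}$
lies in $h\widetilde F\cap(F^\circ+h^n\widetilde F)=hF^\circ+h^n\widetilde F$. So
$y\mapsto\cor{y(0)x(t)}$ induces a homomorphism of left $A$-modules from $Q$ to
$(H_X+h^n\widetilde F)/H_X$. The target is a quotient of the reduction of
$\widetilde F/F^\circ$. The homomorphism vanishes by \eqref{eq:noE}, which proves the claim.

The space $H_A$ is stable. To see this, note that for $a,b\in A$ the first paragraph gives
$$
\cor{a(w)b(t)}\in\cor{b(t)a(w)}+hF^\circ(t,w),
$$
while for $x\in Q$ the inductive hypothesis gives
$h\cor{a(w)x(t)}\in hF^\circ(t,w)$ modulo $h^{n+1}$. Multiplying these relations by $y(0)$
on the right and expanding at $w=0$ proves the stability.

Thus \eqref{eq:claim} holds for $X=A$. After renaming the variables, and since $F^\circ$ is
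saturated, it gives
$$
\cor{a(w)x(t)}\in\cor{x(t)a(w)}+hF^\circ(w,t)\mod h^{n+1}\qquad(a\in A,\ x\in Q).
$$
By \eqref{eq:ind}, $hF^\circ(w,t)\subset F^\circ(t,w)$ modulo $h^{n+1}$. Hence
$\cor{a(w)x(t)}\in F^\circ(t,w)$ modulo $h^{n+1}$. It follows as before that
$H_Q=F^\circ+h^{n+1}\widetilde F$ is stable. Now \eqref{eq:claim} for $X=Q$ is
\eqref{eq:ind} for $n+1$.
\end{proof}

\begin{corollary}\label{cor:braiding}
The algebra $Q$ is a quantum vertex superalgebra, for a unique braiding $\mc S$. This
braiding commutes with $G$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:exchange}, there is a unique $\mc S$ with $Y\mc S=Y^{op}$. It
commutes with $G$ by uniqueness, and it reduces to the Koszul sign. The rest is the argument
behind Theorem \ref{thm:known}, which we recall since $Q$ may have an odd part.

The relation $Y\mc S=Y^{op}$ expresses $\cor{y(w)x(z)}$ through the correlation functions of
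$\mc S(z-w)(x\otimes y)$ in the order $z,w$. Multiplying it on the right by $v(0)$, which does
not raise the pole order along $z=w$, we get \eqref{eq:Sloc}. Conversely, \eqref{eq:Sloc}
applied to the vacuum gives $Y\mc S=Y^{op}$.

Each equation in \eqref{eq:axioms} holds after forming correlation functions. For the shift
condition, differentiate the exchange relation. For unitarity, apply it twice. For the
Yang-Baxter equation, reverse the order of three fields in two ways. For the hexagon
relation, move $v(0)$ across $x(w+z)y(w)$ before and after expanding at $z=0$. The maps
$Y(z_1)$ and $Y(z_1)(1\otimes Y(z_2))$ are injective by Lemma \ref{lem:W}(a), applied twice
in the second case. So the equations themselves hold.
\end{proof}

\subsection{The structure Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have constructed $W$ and $G$ in Section \ref{sec:mutual}, $Q$ in Theorem \ref{thm:split},
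and the braiding in Corollary \ref{cor:braiding}.

The first claim of (a) is Lemma \ref{lem:full}. If $G$ is trivial, then $A=Q$ is a quantum
vertex algebra. Conversely, suppose that $A$ is $\mc S$-local. In the definition of
$P_{\{t,0\}}(A)$, we can then reorder the fields so that the variables which are merged into
$t$ come first. Hence $F$ lies in the image of $A\widehat\otimes A\widehat\otimes K[[h]]$
under $Y$, which is closed and saturated. So $\overline F=B_V$, and $G$ is trivial.

For (b), let $Q'$ be another $G$-equivariant associative deformation of $W$ with $(Q')^G=A$.
By Lemma \ref{lem:lift}, we can identify $Q'$ with $\sW$ as a right $A$-module with
$G$-action, by a map which is the identity on $A$ and modulo $h$. The fields $Y'(x,z)$ of
$Q'$ lie in $\mc C$, by Lemma \ref{lem:uniform}. The difference $c'=T'-T$ of the translation
operators commutes with $A$ and $G$ and vanishes modulo $h$, so $c'\in hZ[[h]]$. Then
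$\nabla Y'(x,z)=[c',Y'(x,z)]$, and
$$
x\mapsto e^{-zc'}Y'(x,z)e^{zc'}
$$
maps $Q'$ into $\mc A$. By \eqref{eq:twist}, it is an equivariant isomorphism onto a
subalgebra of $\mc A^{c'}$ reducing to $W$. By Theorem \ref{thm:split}, this subalgebra is
conjugate to $Q$ by an element of $1+hZ[[h]]$. Such a conjugation commutes with $G$ and is
trivial on the $G$-invariants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Every simple object of $\mc E$ has trivial monodromy with itself, so $\mc E$ is trivial and
$A=Q$. A simple module with trivial monodromy with itself generates a symmetric subcategory,
so its conformal weight is in $\frac12\Z$ by Section \ref{sec:orbifold}.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}
Corollary \ref{cor:main} applies to holomorphic vertex operator algebras, to the Lee--Yang
model (weights $0,-\frac15$), and to the lattice algebras of $A_1$, $A_2$, $E_6$ and $E_7$.

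Let $V=L_k(\mathfrak{sl}_2)$, with simple modules $L(j)$, $0\leq j\leq k$. For $0<j<k$, the
square of $L(j)$ contains $L(0)$ and $L(2)$, whose weights differ by $2/(k+2)\notin\Z$. So
$L(j)$ has nontrivial monodromy with itself. The module $L(k)$ has weight $k/4$. Hence every
associative deformation is a quantum vertex algebra if $k$ is odd, and $|G|\leq2$ if $k$ is
even.
\end{example}

\begin{example}
Let $W$ be the free fermion, generated by $\psi$ with $\psi_{(0)}\psi=\vac$. Its even part
$V$ is the Ising algebra. The operator $d=\psi_{(0)}$ is an odd derivation with $d^2=0$.
The Fedosov product \cite{CQ}
$$
Y_h(a,z)b=Y(a,z)b+h\,Y(da,z)db\qquad(a,b\in V)
$$
defines an associative deformation of $V$. The conformal vector $\omega$ satisfies
$d\omega=-\frac12T\psi$, so
$$
Y_h(\omega,t)\omega-Y_h^{op}(\omega,t)\omega=\tfrac h2\,Y(T\psi,t)T\psi.
$$
After division by $h$, this is a nonzero element of $B_M$, where $M$ is the odd part of $W$.
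Hence this deformation admits no braiding, even in the weaker sense of \cite{DGK}. The third
simple module has weight $\frac1{16}$, so the Galois group is $\Z/2$, generated by the parity
automorphism.
\end{example}

\begin{example}
Let $G$ be a finite solvable group and $U$ the lattice algebra of $E_8$. Let
$W=U^{\otimes G}$, with the permutation action. Then $V=W^G$ is strongly rational \cite{CM},
and the $V$-modules in $W$ form a symmetric subcategory equivalent to $\Rep G$ \cite{Mc}.

Choose two zero modes $d,d'$ of Cartan currents, and nonzero vectors $x,y\in U$, with
$dx=x$, $d'y=y$ and $d'x=dy=0$. Let a superscript $g$ indicate the tensor factor, and put
$$
Y_h=Y\circ\exp\Big(h\sum_gd^{\,g}\otimes d'^{\,g}\Big).
$$
As in \cite[Sec.1.6.3]{EK}, this is a $G$-equivariant quantum vertex algebra deforming $W$.
Let $A$ be its fixed point algebra. Only modules contained in $W$ can occur in the bilocal
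vectors of $A$. The commutator of $\sum_gx^g$ and $\sum_gy^g$ is
$$
h\sum_gY(x^g,t)y^g+O(h^2),
$$
and the $y^g$ span a regular representation. So all of these modules occur, and the Galois
group of $A$ is $G$.
\end{example}

\end{document}
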